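# Dynamic perfect plasticity and damage without viscous stresses: global well-posedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a solid in which elastic waves interact with linearized perfect plasticity and with rate-dependent gradient damage. Damage affects both the elastic moduli and the yield surface. The model has no Kelvin–Voigt viscosity, hardening or viscoplasticity, and its gradient term is quadratic. In two and three dimensions we prove that there is a unique global strong solution for large data. It satisfies the plastic flow rule and the energy equality, and it depends Lipschitz continuously on the data. Damage may be unidirectional or may heal. The result holds for bounded yield sets with arbitrary smooth degradation of the elastic tensor. It also holds for pressure-insensitive criteria, such as those of von Mises and Tresca, provided the response to pressure is not damaged. The proof uses a paraproduct correction of the pressure, a logarithmic bound on the damage rate, and a uniform estimate for differences of damage profiles that exploits the finite speed of waves.

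**Keywords:** perfect plasticity, inertia, gradient damage, healing, bounded deformation, energy conservation, uniqueness.

**AMS Subject Classification:** 35Q74, 74C05, 74H20, 74H25, 74R05.

## 1. Introduction

Under fast loading, rocks and metals fail through a combination of plastic slip and microcracking. Both processes emit elastic waves, which trigger further slip and cracking elsewhere. Existence theories for this feedback usually rely on a viscous stress. Such a stress makes the momentum equation parabolic, attenuates the waves, and destroys their finite speed of propagation.

Dynamic perfect plasticity without damage is well understood; see [2, 3, 4, 14], and [17] for prescribed time-dependent yield thresholds. Its coupling with damage has been analyzed mainly in the quasistatic regime [1, 10, 11], and with healing in [28]. For an undamped thermoplastic model with degenerating yield sets, Owczarek [25] recently constructed relaxed solutions, for which the macroscopic flow rule is not identified.

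For dynamic damage without plasticity, Larsen, Ortner and Süli [22] solved the phase-field model of [7] with Kelvin–Voigt viscosity. Further viscoelastic models are treated in [27], and weak-strong uniqueness in [23]. Without viscous stress, the solutions of Heinemann and Kraus [19] and of Caponi [8, Section 5] satisfy a one-sided damage inequality and an energy inequality. Caponi obtains the energy balance when the dissipation controls the damage rate in $H^k$ with $k>d/2$.

The work closest to this paper is that of Davoli, Roubíček and Stefanelli [13], who combine inertia, perfect plasticity and damage. They prove existence of weak solutions under three structural conditions: a positive definite viscosity tensor tied to the elastic one, a $p$-Laplacian regularization with $p>d$, and unidirectional damage. The plastic flow rule is recovered only through an energy inequality. Energy conservation and healing are left open, and uniqueness is not addressed.

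Here the viscous stress is removed and $p=2$. We consider

$$\rho\ddot u-\operatorname{div}\sigma=f,\qquad \sigma=\mathbb C(\alpha)e,\qquad Eu=e+\pi, \tag{1.1a}$$

$$\sigma\in y(\alpha)K,\qquad \dot\pi\in N_{y(\alpha)K}(\sigma), \tag{1.1b}$$

$$\partial\zeta(\dot\alpha)+\tfrac12\mathbb C'(\alpha)e:e\ \ni\ \phi'(\alpha)+\operatorname{div}(\kappa\nabla\alpha). \tag{1.1c}$$

The unknowns are the displacement $u$, with symmetric gradient $Eu$, the elastic and plastic strains $e$ and $\pi$, and the damage variable $\alpha$. The value $\alpha=1$ describes intact material. The convex set $y(\alpha)K$ is the elastic domain, $N$ denotes the normal cone, and $\zeta$ is the dissipation potential of damage.

Theorem 2.2 states that (1.1) is globally well posed in Lipschitz domains with mixed boundary conditions. To our knowledge, neither existence with the full flow rules nor uniqueness was previously available for such a system. The main structural hypothesis is that *the yield condition bounds those stress components which drive damage*. This is automatic for bounded yield sets, as in cap models. For isotropic von Mises or Tresca materials, it means that damage acts on the shear modulus and the yield stress but not on the bulk modulus, in the spirit of the shear-fracture model of [21].

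The proof has three ingredients.

1. A corrector transfers stresses between two yield sets. Its estimates require no pointwise bound on the pressure (Lemma 4.1).
2. The supremum of $|\dot\alpha|$ grows only logarithmically with the $L^2$ norm of the rate of the driving force (Proposition 5.1). This replaces the monotonicity arguments that exclude healing.
3. The difference of two damage profiles is bounded uniformly by the energy norm of the difference of the waves (Proposition 5.5). The estimate remains valid when irreversibility or activation thresholds make the damage equation degenerate.

Section 2 contains the setting and the main result, and Section 3 explains the estimates formally. In Section 4 the mechanical and damage problems are solved separately by time discretization. Section 5 establishes the a-priori estimates, and Section 6 proves the theorem through a staggered iteration.

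## 2. Setting of the problem and main result

Let $T>0$, let $d\in\{2,3\}$, and let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain with outer normal $\nu$. Its boundary $\Gamma$ is the disjoint union of two relatively open sets $\Gamma_D,\Gamma_N$ and a closed set $\gamma$ with $\mathcal H^{d-2}(\gamma)<\infty$. Any of these may be empty.

We assume that there is a bounded open Lipschitz set $O$, disjoint from $\overline\Omega$ and possibly empty, such that
$$\Omega':=\Omega\cup\Gamma_N\cup O$$
is a Lipschitz domain. If $\Gamma$ and the interface $\gamma$ are of class $C^2$, as in [13], one can take
$$O=\{x+s\nu(x):x\in\Gamma_N,\ 0<s<\varepsilon\min(1,\operatorname{dist}(x,\gamma))\}$$
with $\varepsilon$ small. The boundary conditions are $\sigma\nu=0$ on $\Gamma_N$, the usual relaxed form of $u=u_D$ on $\Gamma_D$, and $\kappa\nabla\alpha\cdot\nu=0$ on $\Gamma$.

### 2.1. Function spaces and standard tools

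We write $\mathbb S$ for the symmetric $d\times d$ matrices, $I$ for the identity, and $\operatorname{dev}$ for the trace-free part. The scalar product and norm of $L^2$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, and $\|\cdot\|_p$ is the norm of $L^p$. The symbol $W^{1,\infty}(0,T;X)$ denotes Lipschitz maps into $X$. Time derivatives of measures are weak* derivatives. For $BD(\Omega)$ and the space $\mathcal M_b$ of bounded measures, see [30].

The coefficients $\rho,\kappa\in L^\infty(\Omega)$ have positive lower bounds. Let $L=-\operatorname{div}(\kappa\nabla\cdot)$ be the Neumann operator in $L^2(\Omega)$. We use four known facts.

* For $d\le3$, the domain $D(L)$ embeds into $C(\overline\Omega)$ [24].
* The kernel of $\exp(-sL)$ is nonnegative and, for $s$ in a bounded interval, is at most $Cs^{-d/2}\exp(-|x-x'|^2/(Cs))$ [12, Chapter 3].
* Reflection in Lipschitz charts gives a linear, order-preserving extension operator to $\mathbb R^d$, bounded on $H^1$ and on every $L^p$.
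* Since $\mathcal H^{d-2}(\gamma)<\infty$, there are $\chi_n\in C_c^\infty(\mathbb R^d;[0,1])$, equal to $1$ near $\gamma$, with $\chi_n\to0$ in $H^1$. See [15, Section 4.7] for $d=3$. For $d=2$, use logarithmic cutoffs.

### 2.2. Stored energy and dissipation

Fix $a_*\in[0,1)$. Let $\mathbb C$, $y$ and $\phi$ be of class $C^{1,1}$ on $[a_*,1]$, with $y>0$ and $\mathbb C(a)$ symmetric and positive definite on $\mathbb S$. Put $\mathbb A=\mathbb C^{-1}$. No monotonicity in $a$ is assumed.

The set $K\subset\mathbb S$ is closed and convex, with $0$ in its interior. We assume one of the following.

* **(K1)** $K$ is bounded. In this case $\mathbb P$ denotes the identity on $\mathbb S$.
* **(K2)** $K=K_0+\mathbb RI$ for a bounded set $K_0$ of trace-free matrices, and $\mathbb A'(a)I=0$ for all $a$. In this case $\mathbb P=\operatorname{dev}$.

In both cases the constraint $\tau\in K$ involves only $\mathbb P\tau$ and bounds it. Moreover, $\mathbb A'=\mathbb P\mathbb A'\mathbb P$.

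The damage dissipation potential is given by $\zeta(0)=0$ and
$$\zeta(r)=\tfrac12\eta_\pm r^2+\theta_\pm|r|\qquad\text{for }\pm r>0,$$
where $\eta_-\in(0,\infty)$, $\eta_+\in(0,\infty]$ and $\theta_\pm\ge0$. The value $\eta_+=\infty$ gives unidirectional damage, while $\eta_+<\infty$ allows healing. Put $\eta=\min(\eta_-,\eta_+)$. The function $\mathsf g=(\partial\zeta)^{-1}$ is nondecreasing and $\eta^{-1}$-Lipschitz on $\mathbb R$, with $\mathsf g(0)=0$. Thus (1.1c) reads
$$\dot\alpha=\mathsf g\big(\mathsf Y(\alpha,\sigma)-L\alpha\big),\qquad \mathsf Y(a,\tau):=\phi'(a)+\tfrac12\mathbb A'(a)\tau:\tau. \tag{2.1}$$

To keep $\alpha$ in $[a_*,1]$, we assume
$$\mathsf Y(a_*,\cdot)\ge0\ \text{ on }y(a_*)K,\qquad\text{and, if }\eta_+<\infty,\quad \mathsf Y(1,\cdot)\le0\ \text{ on }y(1)K. \tag{2.2}$$
For $a_*=0$, the first condition follows from the hypothesis $\mathbb C'(0)=0$, $\phi'(0)\ge0$ of [13].

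### 2.3. Admissible stresses, displacements and strains

Let $\Sigma$ be the Hilbert space of those $\tau\in L^2(\Omega;\mathbb S)$ whose extension by zero has divergence in $L^2(\Omega')$, with $\|\tau\|_\Sigma^2=\|\tau\|^2+\|\operatorname{div}\tau\|^2$. This encodes $\tau\nu=0$ on $\Gamma_N$. Let $\Sigma_c\subset\Sigma$ consist of the fields smooth on $\overline\Omega$ that vanish near $\Gamma\setminus\Gamma_D$. Set
$$\mathcal K(\alpha)=\{\tau\in\Sigma:\ \tau\in y(\alpha)K\text{ a.e.}\}.$$
Let $H^1_D$ be the closure in $H^1(\Omega;\mathbb R^d)$ of the restrictions of $C_c^\infty(\Omega';\mathbb R^d)$. Then $\langle z,\operatorname{div}\tau\rangle=-\langle Ez,\tau\rangle$ for $z\in H^1_D$ and $\tau\in\Sigma$.

For $\bar u\in H^1(\Omega;\mathbb R^d)$, let $\mathscr A(\bar u)$ be the set of triples
$$(u,e,\pi)\in(BD\cap L^2)\times L^2(\Omega;\mathbb S)\times\mathcal M_b(\Omega\cup\Gamma_D;\mathbb P\mathbb S)$$
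such that $Eu=e+\pi$ in $\Omega$ and $\pi=(\bar u-u)\odot\nu\,\mathcal H^{d-1}$ on $\Gamma_D$. Here $\odot$ is the symmetrized tensor product. Following [20], define
$$[\tau:\pi]:=\langle\tau,E\bar u-e\rangle+\langle\operatorname{div}\tau,\bar u-u\rangle,\qquad\tau\in\Sigma. \tag{2.3}$$
By Green's formula in $BD$, a triple in $L^2\times L^2\times\mathcal M_b(\Omega\cup\Gamma_D;\mathbb P\mathbb S)$ belongs to $\mathscr A(\bar u)$ if and only if the right-hand side of (2.3) equals $\int\tau:d\pi$ for all $\tau\in\Sigma_c$. Admissibility is therefore preserved by differentiation and integration in time.

With $H$ the support function of $K$, the plastic dissipation is
$$\mathcal R(\alpha,\pi)=\int_{\Omega\cup\Gamma_D}y(\alpha)\,H\Big(\frac{d\pi}{d|\pi|}\Big)\,d|\pi|.$$

### 2.4. Statement of the main result

The data satisfy
$$\begin{gathered}
f\in H^1(0,T;L^2),\qquad u_D\in H^3(0,T;L^2)\cap H^2(0,T;H^1),\\
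(u_0,e_0,\pi_0)\in\mathscr A(u_D(0)),\qquad v_0-\dot u_D(0)\in H^1_D,\\
\alpha_0\in D(L),\qquad a_*\le\alpha_0\le1,\qquad \sigma_0:=\mathbb C(\alpha_0)e_0\in\mathcal K(\alpha_0),\\
w_0:=\mathsf g\big(\mathsf Y(\alpha_0,\sigma_0)-L\alpha_0\big)\in H^1\cap L^\infty.
\end{gathered}\tag{2.4}$$
The last condition holds, for example, if the initial damage is in equilibrium, so that $w_0=0$.

**Definition 2.1 (Strong solution).** A strong solution is a quadruple
$$\begin{gathered}
u\in W^{1,\infty}(0,T;BD)\cap W^{2,\infty}(0,T;L^2),\qquad e\in W^{1,\infty}(0,T;L^2),\\
\pi\in W^{1,\infty}(0,T;\mathcal M_b),\\
\alpha\in\mathcal X:=W^{1,\infty}(0,T;H^1\cap L^\infty)\cap H^2(0,T;L^2)\cap L^\infty(0,T;D(L)),
\end{gathered}$$
such that $(u,\dot u,e,\pi,\alpha)(0)=(u_0,v_0,e_0,\pi_0,\alpha_0)$ and the following hold, with $\sigma=\mathbb C(\alpha)e$.

* **(C1)** $(u,e,\pi)(t)\in\mathscr A(u_D(t))$ and $\sigma(t)\in\mathcal K(\alpha(t))$ for all $t$.
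* **(C2)** $\rho\ddot u-\operatorname{div}\sigma=f$ almost everywhere.
* **(C3)** The flow rule (1.1b) holds in the form $[\sigma:\dot\pi]=\mathcal R(\alpha,\dot\pi)$ for a.e. $t$.
* **(C4)** $a_*\le\alpha\le1$, and (2.1) holds almost everywhere.

**Theorem 2.2 (Global well-posedness).** *Under the assumptions of this section there is exactly one strong solution. The energy*
$$\mathscr E=\int_\Omega\Big(\frac\rho2|\dot u|^2+\frac12\mathbb C(\alpha)e:e-\phi(\alpha)+\frac\kappa2|\nabla\alpha|^2\Big)dx$$
*satisfies, for every $t\in[0,T]$,*
$$\mathscr E(t)+\int_0^t\Big(\mathcal R(\alpha,\dot\pi)+\int_\Omega\dot\alpha\,\partial\zeta(\dot\alpha)\,dx\Big)ds
=\mathscr E(0)+\int_0^t\Big(\langle f,\dot u\rangle+\langle\sigma,E\dot u_D\rangle+\langle\operatorname{div}\sigma,\dot u_D\rangle\Big)ds. \tag{2.5}$$
*If hats denote differences between two solutions and between their data, then*
$$\begin{aligned}
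&\sup_{[0,T]}\big(\|\dot{\hat u}\|+\|\hat\sigma\|+\|\hat\alpha\|_{H^1}+\|\hat\alpha\|_\infty\big)\\
&\quad\le C\big(\|\hat v_0\|+\|\hat\sigma_0\|+\|\hat\alpha_0\|_{H^1}+\|\hat\alpha_0\|_\infty+\|\hat f\|_{L^2(L^2)}+\|\hat u_D\|_{H^2(L^2)\cap H^1(H^1)}\big).
\end{aligned}\tag{2.6}$$
*The constant $C$ is uniform for data bounded in the spaces of (2.4), including $\sigma_0$ in $\Sigma$ and $w_0$ in $H^1\cap L^\infty$.*

The product $r\,\partial\zeta(r)$ in (2.5) is single-valued. The last two terms of (2.5) represent the power of the boundary traction.

**Remark 2.3 (Phase-field fracture).** Under (K1), the theorem covers the Ambrosio–Tortorelli functions $\mathbb C(a)=(\varepsilon+a^2)\mathbb C_1$ and $\phi(a)=-\frac12(1-a)^2$. It also covers $\mathbb C(a)=a^2\mathbb C_1$ and $y(a)=a^2$, without residual stiffness or strength, provided $\min\alpha_0>0$. Indeed, in that case $\mathsf Y(a,a^2s)=1-a-a\,\mathbb C_1^{-1}s:s$ for $s\in K$, so (2.2) holds for all small $a_*>0$.

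**Remark 2.4 (Scope).** The theorem does not cover a pressure-insensitive yield set combined with a damage-dependent bulk modulus, which the viscous theory of [13] does allow. Nor does it cover rate-independent damage, tension–compression splits, or thermal coupling. As in [13], and unlike [1], the accumulated plastic strain does not enter the driving force. Uniqueness is asserted in the class of Definition 2.1.

## 3. A formal look at the estimates

This section is only motivation. For simplicity, suppose that there are no loads.

The energy (2.5) gives weak compactness of $e$, which is insufficient for the quadratic term in (1.1c). We therefore differentiate (1.1a) in time and test with $\ddot u$:
$$\frac12\frac d{dt}\int_\Omega\big(\rho|\ddot u|^2+\mathbb A\dot\sigma:\dot\sigma\big)+\int_\Omega\dot\sigma:\ddot\pi=-\int_\Omega\Big(\frac32\dot{\mathbb A}\dot\sigma:\dot\sigma+\ddot{\mathbb A}\sigma:\dot\sigma\Big).$$
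Monotonicity of the normal cone gives $\dot\sigma:\ddot\pi\ge\psi\,\sigma:\ddot\pi$, where $\psi=\partial_t\log y(\alpha)$. Substituting $\ddot\pi=E\ddot u-\ddot e$ and integrating by parts produces $\sigma\nabla\psi$ and $\sigma\dot\psi$. Under (K2) these products contain the unbounded pressure. Since $\ddot\pi$ is trace-free, however, the spherical part of $\psi\sigma$ can be changed freely. Lemma 4.1 provides a suitable choice.

The outcome is essentially $\dot X\le C(1+\|\dot\alpha\|_\infty)X$ for a higher-order norm $X$. The bound $\|\dot\alpha\|_\infty\le C\log(2+X)$ then excludes blow-up, by the logarithmic Gronwall argument familiar from [5].

For two solutions, the corresponding computation contains $\int\hat\alpha\,\dot\sigma_2:\hat\sigma$. Both stress factors lie only in $L^2$, so a Lipschitz estimate for $\|\hat\alpha\|_\infty$ is needed. The equation for $\hat\alpha$ has a diffusion coefficient that is merely measurable and may vanish. In place of parabolic smoothing, we use the fact that its source is dominated by an energy density moving with finite speed.

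## 4. Time discretization of the two subproblems

Extend $\mathbb A$ and $y$ to uniformly positive $C^{1,1}$ functions on $\mathbb R$, with compactly supported derivatives and with $\mathbb A'=\mathbb P\mathbb A'\mathbb P$. If $\bar a$ is the projection of $a$ onto $[a_*,1]$, extend the driving force by
$$\mathsf Y(a,\tau):=\mathsf Y\big(\bar a,\,y(\bar a)\tau/y(a)\big).$$
On $\{\tau\in y(a)K\}$, this function is bounded by a constant $M$ and is Lipschitz in $(a,\mathbb P\tau)$. On the same set, (2.2) gives
$$\mathsf Y(a,\tau)\ge-C|a-a_*|,\qquad\text{and, if }\eta_+<\infty,\quad \mathsf Y(a,\tau)\le C|a-1|. \tag{4.1}$$
Unless stated otherwise, constants $C$ depend only on $T$, the geometry, the material, and bounds for the data in (2.4).

### 4.1. Stress-strain duality with a variable yield surface

**Lemma 4.1 (Pressure corrector).** *There is a bilinear map $\mathcal S:L^\infty(\Omega)\times L^2(\Omega;\mathbb S)\to L^2(\Omega;\mathbb S)$ such that $\mathbb P\mathcal S(\psi,\tau)=\psi\,\mathbb P\tau$ and*
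$$\|\mathcal S(\psi,\tau)\|\le C\min\{\|\psi\|_\infty\|\tau\|,\ \|\psi\|\,\|\mathbb P\tau\|_\infty\}. \tag{4.2}$$
*If in addition $\psi\in H^1$, $\tau\in\Sigma$ and $\mathbb P\tau\in L^\infty$, then $\mathcal S(\psi,\tau)\in\Sigma$ and*
$$\|\mathcal S(\psi,\tau)\|_\Sigma\le C\big(\|\psi\|_\infty\|\tau\|_\Sigma+\|\psi\|_{H^1}\|\mathbb P\tau\|_\infty\big). \tag{4.3}$$

*Proof.* Under (K1), take $\mathcal S=\psi\tau$. Under (K2), write $\tau=s+qI$ with $s=\operatorname{dev}\tau$. Extend $s$, $q$ and, when it exists, $\operatorname{div}\tau$ by zero to $\mathbb R^d$. Extend $\psi$ by reflection.

**Step 1: splitting the pressure.** We use the classical cone representation formula. Choose a finite smooth partition of unity $\{\varphi_i\}$ on $\overline{\Omega'}$ and closed truncated cones $C_i$ with vertex $0$, such that $x-C_i\subset\Omega'$ for all $x\in\Omega'$ near $\operatorname{supp}\varphi_i$. Choose kernels
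$$k_i(x)=\omega_i(x/|x|)\,\vartheta(|x|)\,x/|x|^d$$
supported in $C_i$, where $\omega_i$ is smooth with integral one on the sphere and $\vartheta$ is a cutoff equal to one near zero. Then $\operatorname{div}k_i=\delta_0-m_i$ with $m_i\in C_c^\infty$.

Convolution with $\nabla k_i$ is a Calderón–Zygmund operator. It is bounded on $L^2$ and from $L^\infty$ to $BMO$ [29, Chapter IV]. With the natural contraction of indices, put
$$b=-\sum_i\varphi_i\,(\nabla k_i*s),\qquad \|b\|_*:=\|b\|_{BMO(\mathbb R^d)}+\|b\|_{L^2(\mathbb R^d)}.$$
Multiplication by $\varphi_i$ is bounded for $\|\cdot\|_*$. Hence $\|b\|\le C\|s\|$ and $\|b\|_*\le C\|s\|_\infty$.

If $\tau\in\Sigma$, then $\nabla q=\operatorname{div}\tau-\operatorname{div}s$ in $\Omega'$. By the choice of the cones,
$$q-b=\sum_i\varphi_i\,(k_i*\operatorname{div}\tau+m_i*q)\quad\text{in }\Omega'.$$
Consequently $\|q-b\|_{H^1(\Omega')}\le C\|\tau\|_\Sigma$.

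**Step 2: a paraproduct.** Let $(\Delta_j)_{j\ge0}$ be an inhomogeneous Littlewood–Paley decomposition with partial sums $\Delta_{\le j}$. We have $\|\nabla\Delta_{\le j}b\|_\infty\le C2^j\|b\|_*$. The Carleson measure estimate for $BMO$ [29, Chapters II and IV] gives, for each fixed integer $n$,
$$\sum_j\int_{\mathbb R^d}|\Delta_{\le j+n}g|^2\big(|\Delta_jb|^2+4^{-j}|\nabla\Delta_jb|^2\big)\le C_n\|g\|^2\|b\|_*^2. \tag{4.4}$$
Consider the paraproduct $\Pi(\psi,b)=\sum_{j\ge3}\Delta_{\le j-3}\psi\,\Delta_jb$ of [6, 9]. Its terms have spectra in dyadic annuli. Almost orthogonality and (4.4) yield
$$\|\Pi(\psi,b)\|\le C\min\{\|\psi\|_\infty\|b\|,\ \|\psi\|\,\|b\|_*\}. \tag{4.5}$$

Define $\psi\nabla b:=\nabla(\psi b)-b\nabla\psi$. Then
$$\psi\nabla b-\nabla\Pi(\psi,b)=-\Pi(\nabla\psi,b)+\sum_{i\ge3}\Delta_i\psi\,\nabla\Delta_{\le i-3}b+\sum_{|i-j|\le2}\Delta_i\psi\,\nabla\Delta_jb.$$
The first term is estimated by (4.5), and the second by almost orthogonality. Pair the third with $g\in L^2$. In its $(i,j)$ term, $g$ may be replaced by $\Delta_{\le j+5}g$, so the Cauchy–Schwarz inequality and (4.4) apply. We obtain
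$$\|\psi\nabla b-\nabla\Pi(\psi,b)\|\le C\|\psi\|_{H^1}\|b\|_*. \tag{4.6}$$
The computation is justified by first replacing $b$ with $\Delta_{\le N}b$ and then letting $N\to\infty$.

**Step 3: the boundary condition.** On $\Omega'$ set $\tilde{\mathcal S}=\psi s+\Pi(\psi,b)I$. Under the hypotheses of (4.3),
$$\operatorname{div}\tilde{\mathcal S}=s\nabla\psi+\psi\big(\operatorname{div}\tau-\nabla(q-b)\big)+\big(\nabla\Pi(\psi,b)-\psi\nabla b\big).$$
By Step 1 and (4.6), its $L^2(\Omega')$ norm is bounded by the right-hand side of (4.3). Since $s=0$ on $O$, the restriction of $\Pi(\psi,b)$ to $O$ obeys the same bound in $H^1(O)$.

Let $r$ be the extension by reflection of this restriction, and set $\mathcal S=\tilde{\mathcal S}-rI$. This field vanishes on $O$, which gives $\mathcal S\in\Sigma$ and (4.3). Estimate (4.2) follows from (4.5). ∎

For $\alpha\in C(\overline\Omega)$, let $\mathcal K_c(\alpha)$ be the set of $\tau\in\Sigma_c$ with $\tau\in y(\alpha)\operatorname{int}K$ on $\overline\Omega$. This condition is stable under small uniform perturbations of $\alpha$ and $\tau$.

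**Lemma 4.2 (Density and duality).** *Let $\alpha\in C(\overline\Omega)$.*

(a) *The set $\mathcal K_c(\alpha)$ is dense in $\mathcal K(\alpha)$.*

(b) *Let $u,e\in L^2$ and $\bar u\in H^1$, and let $\ell(\tau)$ denote the right-hand side of (2.3). Then $\sup_{\mathcal K(\alpha)}\ell<\infty$ if and only if $(u,e,\pi)\in\mathscr A(\bar u)$ for some $\pi$. In that case*
$$\sup_{\mathcal K(\alpha)}\ell=\mathcal R(\alpha,\pi)\ge C^{-1}\|\pi\|_{\mathcal M_b}.$$

*Proof.* (a) The closure of $\mathcal K_c(\alpha)$ is convex, hence weakly closed. Let $\tau\in\mathcal K(\alpha)$, and take $\chi_n$ from Section 2.1. By Lemma 4.1, the fields $\tau-\mathcal S(\chi_n,\tau)$ lie in $\mathcal K(\alpha)$ and converge weakly to $\tau$ in $\Sigma$. We may thus assume that $\mathbb P\tau=0$ near $\gamma$.

Under (K2), take a cutoff $\varphi$ supported in that neighborhood and equal to one near $\gamma$. Then $\varphi\tau=qI$, where $q\in H^1(\Omega')$ vanishes on $O$. Approximate $q$ by truncations $q_l$, and approximate each $q_l$ weakly in $H^1$ by $(1-\chi_n)q_l$. This does not affect the constraint. In both cases we may therefore assume that $\tau=0$ near $\gamma$.

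We finish by translation and mollification, as in [16]. Cover the support of $\tau$ by small balls that avoid $\gamma$, each lying in $\Omega$ or meeting just one of $\Gamma_D,\Gamma_N$ in a Lipschitz graph. In each ball, mollify a small translate of the zero extension of $\tau$. Near $\Gamma_D$, translate so that only values in $\Omega$ are sampled. Near $\Gamma_N$, translate in the opposite direction, so that the result vanishes near the boundary. Combine the results with a partition of unity.

The resulting fields lie in $\Sigma_c$ and converge to $\tau$ in $\Sigma$. By convexity of $K$ and uniform continuity of $y(\alpha)$, they take values in $(1+o(1))y(\alpha)K$. Multiplication by suitable factors tending to one proves (a).

(b) For some $r>0$, the set $\mathcal K(\alpha)$ contains every $\tau\in\Sigma_c$ with $|\mathbb P\tau|\le r$. If the supremum is finite, then $Eu-e$ is a bounded measure, so $u\in BD$. Define $\pi$ by the kinematic relations. Green's formula gives $\ell(\tau)=\int\tau:d\pi$ on $\Sigma_c$, and finiteness of the supremum forces $\pi=\mathbb P\pi$.

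For any admissible triple, (a) allows us to take the supremum over $\mathcal K_c(\alpha)$. We then use the duality formula
$$\int H\Big(\frac{d\mu}{d|\mu|}\Big)d|\mu|=\sup\Big\{\int\tau:d\mu:\ \tau\in C_c(\Omega\cup\Gamma_D;K)\Big\}$$
from [30, Chapter II], with $\mu=y(\alpha)\pi$. By uniform approximation, the supremum equals $\mathcal R(\alpha,\pi)$. The lower bound holds because $0\in\operatorname{int}K$. ∎

The following consequence of Lemma 4.1 will be used twice. Let $\alpha_i\in H^1\cap L^\infty$ and $\sigma_i\in\mathcal K(\alpha_i)$ for $i=1,2$. Put
$$\lambda=y(\alpha_1)/y(\alpha_2),\qquad S=\mathcal S(\lambda-1,\sigma_2),\qquad\Theta=\sigma_1-\sigma_2-S. \tag{4.7}$$
For every Lipschitz $\varphi\ge0$ and all small $\varepsilon>0$,
$$\sigma_1-\varepsilon\varphi\Theta\in\mathcal K(\alpha_1),\qquad\sigma_2+\varepsilon\varphi\Theta\in\mathcal K(\alpha_2). \tag{4.8}$$
Indeed, $\mathbb P\Theta=\mathbb P(\sigma_1-\lambda\sigma_2)$. After applying $\mathbb P$, the first field is a convex combination of $\sigma_1$ and $\lambda\sigma_2$, and the second is a convex combination of $\sigma_2$ and $\sigma_1/\lambda$.

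### 4.2. The damage step

Let $h>0$ divide $T$. Write $t_k=kh$ and $\delta a^k=(a^k-a^{k-1})/h$. For a given function, the superscript $k$ denotes its value at $t_k$.

Let $\mathcal Y$ be the set of $Y\in W^{1,\infty}(0,T;L^2)$ with $|Y|\le M$ and $Y(0)=Y_0:=\mathsf Y(\alpha_0,\sigma_0)$. For a damage profile $\alpha$, put
$$\mathcal N(t)=1+\operatorname*{ess\,sup}_{(0,t)}\big(\|\alpha\|_{H^1}+\|\dot\alpha\|_{H^1}+\|L\alpha\|\big)+\|\ddot\alpha\|_{L^2(0,t;L^2)}.$$

**Proposition 4.3 (Damage under a given force).** *For $Y\in\mathcal Y$, the problem*
$$\dot\alpha=\mathsf g(Y-L\alpha),\qquad\alpha(0)=\alpha_0 \tag{4.9}$$
*has a unique solution with $\mathcal N(T)<\infty$. It satisfies $\dot\alpha(0)=w_0$ and*
$$\mathcal N(t)\le C\big(1+\|\dot Y\|_{L^2(0,t;L^2)}\big). \tag{4.10}$$
*If $\omega>0$ is Lipschitz with $|\nabla\omega|\le c_\omega\omega$, then the difference of two solutions, possibly with different data, satisfies*
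$$\eta\int_\Omega\omega|\dot{\hat\alpha}|^2+\frac d{dt}\int_\Omega\omega\kappa|\nabla\hat\alpha|^2\le C\int_\Omega\omega|\hat Y|^2+Cc_\omega^2\int_\Omega\omega|\nabla\hat\alpha|^2. \tag{4.11}$$

*Proof.* Set $w^0=w_0$ and $\xi^0=Y_0-L\alpha_0\in\partial\zeta(w^0)$. For $k\ge1$, solve
$$\xi^k+hLw^k=Y^k-L\alpha^{k-1},\qquad\xi^k\in\partial\zeta(w^k),\qquad\alpha^k=\alpha^{k-1}+hw^k.$$
To do so, replace $\partial\zeta$ by its Yosida approximation and test with the value of that approximation at the solution. The term containing $L$ is nonnegative. In the limit we obtain $w^k\in D(L)$ and
$$\|\xi^k\|\le\|Y^k-L\alpha^{k-1}\|\le\|\xi^{k-1}\|+h\|\delta Y^k\|.$$
This bounds $L\alpha^k=Y^k-\xi^k$.

Next, test $\delta\xi^k+Lw^k=\delta Y^k$ with $\delta w^k$. Strong monotonicity of $\partial\zeta$ gives
$$\eta\|\delta w^k\|^2+\delta\big(\|\sqrt\kappa\,\nabla w^k\|^2\big)\le\eta^{-1}\|\delta Y^k\|^2.$$
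Summation yields the discrete form of (4.10). Along a subsequence, the affine interpolants of $w^k$ converge in $C([0,T];L^2)$ and the interpolants of $\xi^k$ converge weakly in $L^2$. The graph of $\partial\zeta$ is closed under these convergences, so the limit solves (4.9).

Testing the difference of two inclusions $\partial\zeta(\dot\alpha)+L\alpha\ni Y$ with $\omega\dot{\hat\alpha}$ gives (4.11), and hence uniqueness. ∎

### 4.3. The elastoplastic step

Put $z=\dot u-\dot u_D$, $F=f-\rho\ddot u_D$ and $G=E\dot u_D$. Then $F,G\in H^1(0,T;L^2)$. By Lemma 4.2, the mechanical part of Definition 2.1 leads to a variational inequality of the type used in [14]:
$$\begin{gathered}
\rho\dot z-\operatorname{div}\sigma=F,\qquad e=\mathbb A(\alpha)\sigma,\qquad\sigma\in\mathcal K(\alpha),\\
\langle\dot e-G,\tau-\sigma\rangle+\langle z,\operatorname{div}(\tau-\sigma)\rangle\ge0\qquad\text{for all }\tau\in\mathcal K(\alpha).
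\end{gathered}\tag{4.12}$$
These relations are required for a.e. $t$, with $z(0)=v_0-\dot u_D(0)$ and $\sigma(0)=\sigma_0$.

**Proposition 4.4 (Motion under given damage).** *Let $\alpha\in\mathcal X$ with $\alpha(0)=\alpha_0$, and set $m(t)=1+\|\dot\alpha\|_{L^\infty((0,t)\times\Omega)}$. Then (4.12) has a unique solution $z,\sigma\in W^{1,\infty}(0,T;L^2)$. There is a bounded nondecreasing function $X\ge\mathcal N$ on $(0,T]$ such that*
$$\|\dot z\|+\|\dot\sigma\|\le CX\quad\text{a.e.},\qquad X(t)\le C\mathcal N(t)+C\int_0^tm(s)X(s)\,ds. \tag{4.13}$$
*The constant $C$ does not depend on $\alpha$.*

*Proof.* Uniqueness follows by testing the inequality for each solution with the other stress.

**Step 1: the scheme.** Write $\mathbb A^k=\mathbb A(\alpha(t_k))$ and $y^k=y(\alpha(t_k))$. Let $\sigma^k$ minimize over $\mathcal K(\alpha^k)$ the functional
$$\tau\mapsto\tfrac12\langle\mathbb A^k\tau,\tau\rangle-\langle e^{k-1}+hG^k,\tau\rangle+\tfrac12\int_\Omega\rho\,\big|z^{k-1}+h\rho^{-1}(\operatorname{div}\tau+F^k)\big|^2,$$
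which is strictly convex and coercive on $\Sigma$. Define $e^k=\mathbb A^k\sigma^k$ and $\rho\,\delta z^k=\operatorname{div}\sigma^k+F^k$. Then
$$\langle\delta e^k-G^k,\tau-\sigma^k\rangle+\langle z^k,\operatorname{div}(\tau-\sigma^k)\rangle\ge0\qquad\text{for all }\tau\in\mathcal K(\alpha^k). \tag{4.14}$$
Set $\delta e^0=Ev_0$ and $\rho\,\delta z^0=\operatorname{div}\sigma_0+F^0$. Since $z^0\in H^1_D$, (4.14) also holds for $k=0$.

**Step 2: the higher-order estimate.** For $k\ge1$, put
$$\psi^k=\frac{\delta y^k}{y^{k-1}},\quad S^k=\mathcal S(\psi^k,\sigma^{k-1}),\quad\Theta^k=\delta\sigma^k-S^k,\quad Z^k=\mathbb A^kS^k+(\delta\mathbb A^k)\mathbb P\sigma^{k-1}.$$
Then $\delta e^k=\mathbb A^k\Theta^k+Z^k$. Set $Z^0=Z^1$ and use this identity to define $\Theta^0$.

Apply (4.8) with $\varphi=1$ at the levels $k$ and $k-1$, and add the two inequalities (4.14). Using the discrete momentum equation, we find
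$$\begin{aligned}
&\langle\mathbb A^k\Theta^k-\mathbb A^{k-1}\Theta^{k-1},\Theta^k\rangle+\langle\rho(\delta z^k-\delta z^{k-1}),\delta z^k\rangle\\
&\qquad\le h\langle\delta G^k-\delta Z^k,\Theta^k\rangle+h\langle\delta F^k+\operatorname{div}S^k,\delta z^k\rangle.
\end{aligned}$$
Let $X_k^2=\langle\mathbb A^k\Theta^k,\Theta^k\rangle+\langle\rho\,\delta z^k,\delta z^k\rangle$, $m_k=m(t_k)$ and $\mathcal N_k=\mathcal N(t_k)$. Since $\mathbb A^{k-1}\le(1+Chm_k)\mathbb A^k$, it follows that
$$X_k\le(1+Chm_k)X_{k-1}+Ch\big(\|\delta F^k\|+\|\delta G^k\|+\|\delta Z^k\|+\|\operatorname{div}S^k\|\big). \tag{4.15}$$

The chain rule gives
$$\|\psi^k\|_\infty+\|\delta\mathbb A^k\|_\infty\le Cm_k,\qquad\|\psi^k\|+\|\delta\mathbb A^k\|\le C\mathcal N_k,\qquad\|\psi^k\|_{H^1}\le Cm_k\mathcal N_k.$$
For $k\ge2$, it also gives
$$\|\delta\psi^k\|+\|\delta^2\mathbb A^k\|\le C(b_k+m_k\mathcal N_k),\qquad b_k:=\frac1h\int_{t_{k-2}}^{t_k}\|\ddot\alpha\|\,ds.$$
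Put $b_1=0$. The fields $\mathbb P\sigma^k$ are uniformly bounded. Thus (4.2) and the momentum equation yield $X_0\le C\mathcal N_1$ and
$$\|S^k\|\le C\mathcal N_k,\qquad\|\delta\sigma^k\|\le C(\mathcal N_k+X_k),\qquad\|\sigma^{k-1}\|_\Sigma\le C\big(\mathcal N_k+\max_{j<k}X_j\big).$$

For $k\ge2$ we have
$$\begin{aligned}
\delta S^k&=\mathcal S(\delta\psi^k,\sigma^{k-1})+\mathcal S(\psi^{k-1},\delta\sigma^{k-1}),\\
\delta Z^k&=(\delta\mathbb A^k)S^k+\mathbb A^{k-1}\delta S^k+(\delta^2\mathbb A^k)\mathbb P\sigma^{k-1}+(\delta\mathbb A^{k-1})\mathbb P\delta\sigma^{k-1}.
\end{aligned}$$
Use the second bound in (4.2) on the first term of $\delta S^k$, and the first bound on the second term. Together with (4.3) and $\delta Z^1=0$, this gives, for all $k\ge1$,
$$\|\delta Z^k\|+\|\operatorname{div}S^k\|\le Cb_k+Cm_k\big(\mathcal N_k+\max_{j<k}X_j\big).$$
Summing (4.15), we obtain
$$\max_{k\le n}X_k\le C\mathcal N_n+C\sum_{k=1}^nh\,m_k\big(\mathcal N_k+\max_{j<k}X_j\big).$$
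The discrete Gronwall lemma bounds $X_k$ independently of $h$. Define
$$X(t)=\mathcal N(t)+\limsup_{h\to0}\max_{t_k\le t}X_k.$$
The monotone functions $m$ and $\mathcal N$ are continuous almost everywhere. The reverse Fatou lemma therefore gives the integral inequality in (4.13).

**Step 3: the limit.** Along a subsequence, the affine interpolants $z_h,\sigma_h,e_h$ converge weakly* in $W^{1,\infty}(0,T;L^2)$. They differ from the piecewise constant interpolants by $O(h)$ in $L^2$, and the stresses are bounded in $\Sigma$. The limit satisfies the first line of (4.12), the initial conditions, and the first bound in (4.13).

Let $\tau\in L^2(0,T;\Sigma)$ with $\tau(t)\in\mathcal K(\alpha(t))$. Its mean over $(t_{k-1},t_k)$, divided by $1+Chm(T)$, is admissible in (4.14). These test functions converge to $\tau$ in $L^2(0,T;\Sigma)$.

Multiply the resulting inequality by $\exp(-Rt)$ and integrate in time. Up to $O(h)$, the only term that is not affine in the discrete solution is
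$$-\int_0^T\exp(-Rt)\big(\langle\dot e_h,\mathbb C(\alpha)e_h\rangle+\langle\rho\dot z_h,z_h\rangle\big)dt.$$
Choose $R$ so large that $R\,\mathbb C(\alpha)\ge\partial_t\mathbb C(\alpha)$. After integration by parts, this term is a constant minus a nonnegative quadratic form, so it is weakly upper semicontinuous. Hence the inequality in (4.12), integrated against $\exp(-Rt)$, holds for every such $\tau$.

Fix $\tau_0$ in a countable $C^1$-dense subset of $\Sigma_c$. The set of times at which $\tau_0\in\mathcal K_c(\alpha(t))$ is open. Take $\tau=\tau_0$ on a subinterval of this set and $\tau=\sigma$ elsewhere. Lebesgue's differentiation theorem and Lemma 4.2(a) now give (4.12) for a.e. $t$. ∎

## 5. A-priori estimates

### 5.1. A logarithmic bound for the damage rate

**Proposition 5.1.** *For $Y\in\mathcal Y$, the solution of (4.9) belongs to $\mathcal X$ and satisfies*
$$\|\dot\alpha(t)\|_\infty\le C\log\big(2+\|\dot Y\|_{L^\infty(0,t;L^2)}\big). \tag{5.1}$$

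*Proof.* **Step 1: subsolutions.** Let $w=\dot\alpha$, $k\ge0$ and $q=(\pm w-k)_+$. If $\eta_\pm=\infty$, then $q=0$. Otherwise we claim that, in the weak sense,
$$\eta_\pm\dot q+Lq\le|\dot Y|. \tag{5.2}$$

Consider the plus sign; the other case is symmetric. The function $\xi=Y-L\alpha\in\partial\zeta(w)$ satisfies $\dot\xi+Lw=\dot Y$. Test this equation with
$$\Phi=\varphi\min\{(w-k)_+/\varepsilon,1\},$$
where $\varphi\ge0$ is smooth and compactly supported in time. We have $\dot\Phi=0$ a.e. on $\{w\le k\}$ and $\xi=\eta_+w+\theta_+$ elsewhere. Therefore
$$-\iint\xi\dot\Phi=-\iint(\eta_+w+\theta_+)\dot\Phi=\iint\eta_+\dot w\,\Phi.$$
Dropping the nonnegative term containing $|\nabla w|^2$ and letting $\varepsilon\to0$ proves (5.2).

Let $0<h\le T$ and $s\ge h/4$, and put $\omega(x)=\exp(-|x-x_0|/\sqrt h)$. Apply the comparison principle and Duhamel's formula to (5.2), and average over starting times in $(s-h/4,s-h/8)$. The Gaussian bound and the Cauchy–Schwarz inequality give, for a.e. $x_0$,
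$$q(s,x_0)\le C\Big(h^{-1-d/2}\int_{s-h/4}^s\!\int_\Omega\omega q^2\Big)^{1/2}+Ch^{1/4}\|\dot Y\|_{L^\infty(s-h/4,s;L^2)}. \tag{5.3}$$
For the last term we used $\|\exp(-rL)\|_{L^2\to L^\infty}\le Cr^{-d/4}$ and $d\le3$.

**Step 2: freezing the force.** Fix $t>0$. For $j\ge0$ put $h_j=2^{-j}t$ and $s_j=t-h_j$. Let $w_j$ be the damage rate produced by the force $s\mapsto Y(\min(s,s_j))$, which belongs to $\mathcal Y$. Set
$$M_j=\sup_{s\in[s_{j+1},t]}\|w_j(s)\|_\infty.$$
For $j=0$ the force is constant in time. Thus (5.2) gives $M_0\le\|\dot\alpha(0)\|_\infty$.

Let $\tilde w$ be either $w_{j+1}$ or $w$. The solutions with rates $\tilde w$ and $w_j$ agree up to time $s_j$, and their forces differ by at most $2M$. Use (4.11) with the weight $\omega$ for $h=h_j$. Gronwall's lemma on an interval of length $h_j$ gives
$$\int_{s_j}^t\int_\Omega\omega|\tilde w-w_j|^2\le CM^2h_j^{1+d/2}.$$

On $[s_{j+1},t]$ we have $(\pm\tilde w-M_j)_+\le|\tilde w-w_j|$, and the force defining $w_{j+1}$ is constant in time. Applying (5.3) for $s\in[s_{j+2},t]$, we conclude that
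$$M_{j+1}\le M_j+CM,\qquad\|w(t)\|_\infty\le M_j+CM+Ch_j^{1/4}\|\dot Y\|_{L^\infty(0,t;L^2)}.$$
Hence, for every $j\ge0$,
$$\|w(t)\|_\infty\le C(1+j)+C2^{-j/4}\|\dot Y\|_{L^\infty(0,t;L^2)}.$$
Optimizing in $j$ proves (5.1). ∎

### 5.2. A local energy inequality for differences

Let $\mathfrak e\in C([0,T];L^1(\Omega))$ and $\mathfrak s\in L^1((0,T)\times\Omega)$ be nonnegative. We call $(\mathfrak e,\mathfrak s)$ a *density of speed $c$* if, for every Lipschitz $\varphi\ge0$, the function $t\mapsto\int_\Omega\varphi\mathfrak e$ is absolutely continuous and
$$\frac d{dt}\int_\Omega\varphi\,\mathfrak e\le\int_\Omega\big(c|\nabla\varphi|\,\mathfrak e+\varphi\,\mathfrak s\big). \tag{5.4}$$
Its *mass* is
$$\mathsf M(t)=\int_\Omega\mathfrak e(0)+\int_0^t\!\int_\Omega\mathfrak s.$$
Taking $\varphi=1$ shows that $\int_\Omega\mathfrak e(t)\le\mathsf M(t)$.

**Proposition 5.2.** *Let $(z_i,\sigma_i)$ solve (4.12) with damage $\alpha_i\in\mathcal X$ and loads $F_i,G_i$, for $i=1,2$. There is a density $(\mathfrak e,\mathfrak s)$, whose speed depends only on the material, such that*
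$$|\mathsf Y(\alpha_1,\sigma_1)-\mathsf Y(\alpha_2,\sigma_2)|\le C\sqrt{\mathfrak e},\qquad\|\hat z(t)\|^2+\|\hat\sigma(t)\|^2\le C\mathsf M(t), \tag{5.5}$$
*and*
$$\begin{aligned}
\mathsf M(t)\le{}&C\big(\|\hat z(0)\|^2+\|\hat\sigma(0)\|^2+\|\hat\alpha(0)\|^2\big)\\
&+C\int_0^t\big(\|\hat F\|^2+\|\hat G\|^2+\|\dot{\hat\alpha}\|^2+\|\hat\alpha\|_{H^1}^2+\|\hat\alpha\|_\infty^2\big)ds.
\end{aligned}\tag{5.6}$$
*Here $C$ also depends on bounds for $\alpha_i$ in $\mathcal X$ and for $z_i,\sigma_i$ in $W^{1,\infty}(0,T;L^2)$.*

*Proof.* Use the notation (4.7), and put $\mathbb A_i=\mathbb A(\alpha_i)$. Then $\hat e=\mathbb A_1\Theta+Z$, where
$$Z=\mathbb A_1S+(\mathbb A_1-\mathbb A_2)\mathbb P\sigma_2.$$
We have $|\lambda-1|\le C|\hat\alpha|$. For any first derivative $\partial$ in space or time, we also have $|\partial\lambda|\le C(|\partial\hat\alpha|+|\hat\alpha||\partial\alpha_2|)$. The same bounds hold for $\mathbb A_1-\mathbb A_2$ and its derivatives. Lemma 4.1 yields
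$$\|S\|\le C\|\hat\alpha\|,\qquad\|\dot Z\|+\|\operatorname{div}S\|\le C\big(\|\dot{\hat\alpha}\|+\|\hat\alpha\|_{H^1}+\|\hat\alpha\|_\infty\big). \tag{5.7}$$

Testing the two variational inequalities with (4.8) gives
$$\langle\dot{\hat e}-\hat G,\varphi\Theta\rangle+\langle\hat z,\operatorname{div}(\varphi\Theta)\rangle\le0.$$
Since $\operatorname{div}\Theta=\rho\dot{\hat z}-\hat F-\operatorname{div}S$, it follows that
$$\begin{aligned}
\frac12\frac d{dt}\int_\Omega\varphi\big(\mathbb A_1\Theta:\Theta+\rho|\hat z|^2\big)\le{}&-\int_\Omega\hat z\cdot\Theta\nabla\varphi\\
&+\int_\Omega\varphi\Big(\big(\hat G-\dot Z-\tfrac12\dot{\mathbb A}_1\Theta\big):\Theta+(\hat F+\operatorname{div}S)\cdot\hat z\Big).
\end{aligned}$$
Thus (5.4) holds for
$$\mathfrak e=\mathbb A_1\Theta:\Theta+\rho|\hat z|^2+\hat\alpha^2,\qquad\mathfrak s=C\big(\mathfrak e+|\hat F|^2+|\hat G|^2+|\dot Z|^2+|\operatorname{div}S|^2+|\dot{\hat\alpha}|^2\big).$$
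Estimate (5.7) and Gronwall's lemma give (5.6). Finally, (5.5) follows from $\hat\sigma=\Theta+S$ and $\mathbb P\hat\sigma=\mathbb P\Theta+(\lambda-1)\mathbb P\sigma_2$. ∎

### 5.3. A uniform estimate for the damage equation

Throughout this subsection, $(\mathfrak e,\mathfrak s)$ is a density of speed $c$, $0<t_*\le T$, and $\mathsf M=\mathsf M(t_*)$. Constants may depend on $c$, but not on $t_*$ or on the density.

Let $\mathcal I_n$ be the partition of $[0,t_*]$ into $2^n$ equal intervals. For $J=[s,t]$, write $\Phi_J=\Phi(t)-\Phi(s)$. The dyadic summation in the next proof is modeled on the sewing lemma of [18].

**Lemma 5.3.** *Let $\Phi\in H^1(0,t_*;L^2)$ be nondecreasing in time, and suppose that $\sum_{J\in\mathcal I_l}\|\Phi_J\|_{H^1}^2\le D^2$ for every $l$. Then, for every $n\ge0$,*
$$\int_0^{t_*}\!\!\int_\Omega\dot\Phi\sqrt{\mathfrak e}\le C\sqrt{\mathsf M}\Big(\sum_{J\in\mathcal I_n}\|\Phi_J\|+2^{-2n/5}D\Big). \tag{5.8}$$

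*Proof.* Extend $\mathfrak e$ and $\mathfrak s$ by zero, and extend $\Phi$ by reflection. Let $P_r$ be the Poisson semigroup on $\mathbb R^d$. Its kernel
$$p_r(x)=c_d\,r\,(r^2+|x|^2)^{-(d+1)/2}$$
satisfies $|\nabla p_r|\le2p_r/r$. Plancherel's theorem gives $\|g-P_rg\|\le r\|\nabla g\|$.

For $J=[s,t]$, put $\mathfrak e^J=\mathfrak e(s)+\int_J\mathfrak s\,dt$. Its spatial integral is at most $\mathsf M$. Taking $\varphi=p_r(x-\cdot)$ in (5.4) and applying Gronwall's lemma gives the pointwise bound
$$P_r\mathfrak e^{J'}\le\exp(2c|J|/r)\,P_r\mathfrak e^J\qquad\text{whenever }J'\subset J. \tag{5.9}$$

Set $r_l=2^{-9l/10}$ and
$$Q_l=\sum_{J\in\mathcal I_l}\int_{\mathbb R^d}\Phi_J\,(P_{r_l}\mathfrak e^J)^{1/2}.$$
For $J\in\mathcal I_l$, let $g_J=(P_{r_{l+1}}\mathfrak e^J)^{1/2}$, so that $\|g_J\|\le\sqrt{\mathsf M}$. The increments of $\Phi$ are nonnegative and additive. Hence (5.9) implies
$$Q_{l+1}\le\exp(C2^{-l/10})\sum_{J\in\mathcal I_l}\int\Phi_Jg_J.$$

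By Jensen's inequality and the semigroup property, $P_{r_l-r_{l+1}}g_J\le(P_{r_l}\mathfrak e^J)^{1/2}$. Since $P_r$ is self-adjoint,
$$\int\Phi_Jg_J\le\int\Phi_J(P_{r_l}\mathfrak e^J)^{1/2}+r_l\|\nabla\Phi_J\|\sqrt{\mathsf M}.$$
Also, $\sum_{J\in\mathcal I_l}\|\nabla\Phi_J\|\le C2^{l/2}D$. We arrive at
$$Q_{l+1}\le\exp(C2^{-l/10})\big(Q_l+C2^{-2l/5}D\sqrt{\mathsf M}\big).$$
Iteration bounds every $Q_l$ with $l\ge n$ by the right-hand side of (5.8).

The step functions equal to $P_{r_l}\mathfrak e^J$ on $J\in\mathcal I_l$ converge to $\mathfrak e$ in $L^1((0,t_*)\times\mathbb R^d)$. Their square roots therefore converge in $L^2$, and $Q_l$ tends to the left-hand side of (5.8). ∎

Fix $\Lambda\ge1$ and put
$$\mathfrak a(v,w)=\int_\Omega(\kappa\nabla v\cdot\nabla w+\Lambda vw),\qquad\mathfrak a(v)=\mathfrak a(v,v).$$
Constants may now depend on $\Lambda$. A *supersolution* is a function $v\in H^1$ with $\mathfrak a(v,\varphi)\ge0$ for all nonnegative $\varphi\in H^1$. Supersolutions are nonnegative, and the minimum of two supersolutions is again a supersolution.

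**Lemma 5.4.** *Let $V\in H^1(0,t_*;L^2)$ be a nondecreasing family of supersolutions. Suppose that $U=V(t_*)$ satisfies $(L+\Lambda)U=g$, where $0\le g\in L^2$ and $\int_\Omega g=1$. Then*
$$\int_0^{t_*}\!\!\int_\Omega\dot V\sqrt{\mathfrak e}\le C\sqrt{\mathsf M},$$
*with $C$ independent of $V$ and $g$.*

*Proof.* For $k>0$, the functions $V^k=\min(V,k)$ form a nondecreasing family of supersolutions. Thus, for $J=[s,t]$,
$$\mathfrak a(V^k(t))-\mathfrak a(V^k(s))=\mathfrak a(V^k_J)+2\mathfrak a(V^k(s),V^k_J)\ge\mathfrak a(V^k_J).$$
Moreover,
$$\mathfrak a(\min(U,k))\le\mathfrak a(U,\min(U,k))\le k.$$
Together with $H^1\subset L^6$, these inequalities give
$$\sum_{J\in\mathcal I_l}\mathfrak a(V^k_J)\le k,\qquad|\{U\ge k\}|\le Ck^{-3}. \tag{5.10}$$

For bounded $\varphi\in H^1$, test the supersolution inequality for $U$ with $\varphi^2/(U+k)$. Young's inequality yields the Hardy-type estimate
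$$\int_\Omega\kappa\,\varphi^2\frac{|\nabla U|^2}{(U+k)^2}\le4\,\mathfrak a(\varphi). \tag{5.11}$$

Now let $k=1,2,4,\dots$. Put $\Phi^1=V^1$ and, for $k\ge2$,
$$\Phi^k=\chi^kV^k,\qquad\chi^k=\min\{1,(4U/k-1)_+\}.$$
Each $\Phi^k$ is nondecreasing in time. We have $\Phi^1=V$ on $\{U\le1\}$ and $\Phi^k=V$ on $\{k/2<U\le k\}$. Hence $\dot V\le\sum_k\dot\Phi^k$.

Since $|\nabla\chi^k|\le6|\nabla U|/(U+k)$, estimates (5.10) and (5.11) imply
$$\sum_{J\in\mathcal I_l}\|\Phi^k_J\|_{H^1}^2\le Ck,\qquad\sum_{J\in\mathcal I_l}\|\Phi^k_J\|_1\le Ck^{-2}.$$
Use $\|\varphi\|\le\|\varphi\|_1^{2/5}\|\varphi\|_6^{3/5}$, followed by Hölder's inequality for sums, to obtain
$$\sum_{J\in\mathcal I_n}\|\Phi^k_J\|\le C(k^{-2})^{2/5}\,k^{3/10}\,2^{3n/10}=Ck^{-1/2}2^{3n/10}.$$
Choose $n$ with $k^{3/2}\le2^n<2k^{3/2}$. Lemma 5.3 gives
$$\iint\dot\Phi^k\sqrt{\mathfrak e}\le C\sqrt{\mathsf M}\,\big(k^{-1/20}+k^{-1/10}\big).$$
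This is summable over dyadic $k$. ∎

We now argue by duality, using a type of adjoint problem familiar from reaction–diffusion theory [26].

**Proposition 5.5 (Uniform estimate).** *Let $\beta\in H^1(0,T;L^2)\cap L^2(0,T;D(L))$ be bounded and satisfy*
$$\dot\beta=a\,(W-L\beta),$$
*where $a$ is measurable, $0\le a\le1/\eta$, $W\in L^2((0,T)\times\Omega)$, and $W\le\sqrt{\mathfrak e}+\Lambda|\beta|$. Then*
$$\|\beta_+(t)\|_\infty\le C\big(\|\beta_+(0)\|_\infty+\sqrt{\mathsf M(t)}\big)\qquad\text{for all }t\in[0,T].$$

*Proof.* Fix $t_*$ and $0\le g\in L^2$ with $\int_\Omega g=1$. For $\varepsilon\in(0,1)$, choose $a_\varepsilon$ piecewise constant in time, with $\varepsilon\le a_\varepsilon\le1+1/\eta$, such that
$$\iint\frac{(a-a_\varepsilon)^2}{a_\varepsilon}\,|W-L\beta|^2\to0\qquad\text{as }\varepsilon\to0. \tag{5.12}$$
By dominated convergence, averages of $a+\varepsilon$ over sufficiently fine time partitions have this property.

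Solve backward in time
$$\dot V=a_\varepsilon\mu,\qquad\mu=(L+\Lambda)V,\qquad\mu(t_*)=g.$$
On each time interval, $a_\varepsilon(L+\Lambda)$ is the self-adjoint operator of the form $\mathfrak a$ in $L^2(a_\varepsilon^{-1}dx)$. Its semigroup preserves positivity and commutes with the operator. Starting from $g\ge0$, we therefore obtain $\mu\ge0$ on each interval in turn. Thus $V$ satisfies the hypotheses of Lemma 5.4. In addition,
$$\int_\Omega\mu(t)=\Lambda\int_\Omega V(t)\le1,\qquad\iint a_\varepsilon\mu^2\le\tfrac12\mathfrak a(V(t_*)).$$
The last bound is independent of $\varepsilon$.

Differentiating $\mathfrak a(\beta,V)$ in time and integrating gives
$$\langle\beta(t_*),g\rangle=\langle\beta(0),\mu(0)\rangle+\iint\dot V\,(W+\Lambda\beta)+\iint(a-a_\varepsilon)\,\mu\,(W-L\beta).$$
The last term tends to zero by (5.12) and the Cauchy–Schwarz inequality. Also, $W+\Lambda\beta\le\sqrt{\mathfrak e}+2\Lambda\beta_+$ and $\int_\Omega\dot V\le C$. Lemma 5.4 now yields
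$$\langle\beta(t_*),g\rangle\le\|\beta_+(0)\|_\infty+C\sqrt{\mathsf M(t_*)}+C\int_0^{t_*}\|\beta_+\|_\infty\,dt.$$
Take the supremum over $g$ and apply Gronwall's lemma. ∎

**Corollary 5.6.** *Let $\alpha_1,\alpha_2\in\mathcal X$ satisfy $\dot\alpha_i=\mathsf g(Y_i-L\alpha_i)$, with $|\hat Y|\le C\sqrt{\mathfrak e}$. Then*
$$\begin{aligned}
\int_0^t\|\dot{\hat\alpha}\|^2ds+\|\hat\alpha(t)\|_{H^1}^2&\le C\Big(\|\hat\alpha(0)\|_{H^1}^2+\int_0^t\mathsf M\,ds\Big),\\
\|\hat\alpha(t)\|_\infty^2&\le C\big(\|\hat\alpha(0)\|_\infty^2+\mathsf M(t)\big).
\end{aligned}\tag{5.13}$$

*Proof.* The first estimate follows from (4.11) with $\omega=1$. Since $\mathsf g$ is nondecreasing and $\eta^{-1}$-Lipschitz, we have $\dot{\hat\alpha}=a(\hat Y-L\hat\alpha)$ for a measurable $a$ with values in $[0,1/\eta]$. Apply Proposition 5.5 to $\pm\hat\alpha$, after multiplying the density by a constant. ∎

## 6. Convergence and proof of Theorem 2.2

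**Step 1: a staggered iteration and its global bounds.** Set $Y^{(0)}\equiv Y_0$. Given $Y^{(n)}\in\mathcal Y$, let $\alpha^{(n)}$ solve (4.9). It belongs to $\mathcal X$ by Proposition 5.1. Let $(z^{(n)},\sigma^{(n)})$ solve (4.12) with this damage, and put
$$Y^{(n+1)}=\mathsf Y(\alpha^{(n)},\sigma^{(n)})\in\mathcal Y.$$

We claim that, for a sufficiently large $B\ge1$ independent of $n$,
$$\|\dot Y^{(n)}(t)\|\le\Psi(t):=\exp\big(B\exp(Bt)\big)\qquad\text{for a.e. }t. \tag{6.1}$$
This is clear for $n=0$. Suppose that it holds for $n$. We have $\Psi\ge B$ and $\dot\Psi=B\Psi\log\Psi\ge B^2\Psi$. Therefore (4.10) and (5.1) give, for $\alpha^{(n)}$,
$$\mathcal N(t)\le\frac CB\Psi(t),\qquad m(t)\le C\log\Psi(t),\qquad\int_0^tm\Psi\,ds\le\frac CB\Psi(t),$$
with $C$ independent of $B$ and $n$.

By (4.13), the finite number $\Xi=\sup X/\Psi$ satisfies $\Xi\le C/B+C\Xi/B$. Hence $\Xi\le2C/B$ for large $B$. Since
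$$\|\dot Y^{(n+1)}\|\le C\big(\|\dot\alpha^{(n)}\|+\|\dot\sigma^{(n)}\|\big)\le CX,$$
a sufficiently large $B$ gives (6.1) for $n+1$.

It follows that $\alpha^{(n)}$ is bounded in $\mathcal X$ and that $z^{(n)},\sigma^{(n)}$ are bounded in $W^{1,\infty}(0,T;L^2)$. By the momentum equation, $\sigma^{(n)}$ is also bounded in $L^\infty(0,T;\Sigma)$.

**Step 2: convergence.** Let $\mathsf M_n$ be the mass given by Proposition 5.2 for the iterates $n+1$ and $n$. By (5.5), Corollary 5.6 applies to $\alpha^{(n+2)}-\alpha^{(n+1)}$ with the corresponding density. Inserting (5.13) into (5.6), we find
$$\mathsf M_{n+1}(t)\le C\int_0^t\mathsf M_n(s)\,ds,\qquad\text{hence}\qquad\mathsf M_n(T)\le\frac{(CT)^n}{n!}\,\mathsf M_0(T).$$
Thus $z^{(n)}$, $\sigma^{(n)}$ and $Y^{(n)}$ converge in $C([0,T];L^2)$. The profiles $\alpha^{(n)}$ converge uniformly and in $H^1(0,T;L^2)$. The limits $z,\sigma,Y,\alpha$ inherit the bounds of Step 1, and $Y=\mathsf Y(\alpha,\sigma)$.

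The rates $\dot\alpha^{(n)}$ converge strongly in $L^2$, while $Y^{(n)}-L\alpha^{(n)}$ converges weakly. Closedness of $\partial\zeta$ gives (2.1).

The momentum equation passes to the limit, and $\sigma(t)\in\mathcal K(\alpha(t))$ for every $t$. A field $\tau\in\mathcal K_c(\alpha(t_0))$ is admissible for all large $n$ and all $t$ near $t_0$. In the time-integrated variational inequality, every product has a strongly convergent factor. We may therefore pass to the limit and localize in time as in Proposition 4.4. This proves (4.12).

**Step 3: the range of the damage.** Since $\mathsf g(0)=0$, we have $\dot\alpha=a(Y-L\alpha)$ with $0\le a\le1/\eta$. By (4.1), Proposition 5.5 applies to $\beta=a_*-\alpha$, with $W=-Y$ and the zero density. Hence $\alpha\ge a_*$.

If $\eta_+<\infty$, the same argument with $\beta=\alpha-1$ gives $\alpha\le1$. If $\eta_+=\infty$, this bound follows from $\dot\alpha\le0$. The extension of the constitutive functions therefore plays no role in the limit, and (C4) holds.

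**Step 4: the plastic strain and the flow rule.** Put
$$u(t)=u_0+\int_0^t(z+\dot u_D)\,ds.$$
By (4.12), for a.e. $t$ the functional
$$\ell_t(\tau)=\langle\tau,E\dot u_D-\dot e\rangle+\langle\operatorname{div}\tau,\dot u_D-\dot u\rangle$$
attains its maximum over $\mathcal K(\alpha(t))$ at $\sigma(t)$. This maximum is bounded uniformly in time. Lemma 4.2(b) provides measures $p(t)$ such that
$$(\dot u,\dot e,p)(t)\in\mathscr A(\dot u_D(t)),\qquad\|p(t)\|_{\mathcal M_b}\le C,\qquad[\sigma:p]=\mathcal R(\alpha,p).$$
The map $p$ is weakly* measurable, since $\int\tau:dp(t)=\ell_t(\tau)$ for $\tau\in\Sigma_c$. Set $\pi(t)=\pi_0+\int_0^tp\,ds$. Then $\pi$ and $u$ are Lipschitz in $\mathcal M_b$ and $BD$, respectively, and (C1)–(C3) hold. This proves existence.

**Step 5: energy conservation.** By (C2), (C3) and (2.3),
$$\mathcal R(\alpha,\dot\pi)+\langle\sigma,\dot e\rangle+\frac12\frac d{dt}\int_\Omega\rho|\dot u|^2=\langle f,\dot u\rangle+\langle\sigma,E\dot u_D\rangle+\langle\operatorname{div}\sigma,\dot u_D\rangle.$$
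The regularity of the solution justifies the chain rule
$$\langle\sigma,\dot e\rangle=\frac12\frac d{dt}\int_\Omega\mathbb C(\alpha)e:e-\frac12\int_\Omega\dot\alpha\,\mathbb C'(\alpha)e:e.$$
It also allows us to test (1.1c) with $\dot\alpha$. Adding the resulting identities and integrating in time gives (2.5).

**Step 6: uniqueness and stability.** Every strong solution satisfies (4.12), by differentiation of (C1) and Lemma 4.2(b). Given two strong solutions, let $\mathsf d$ be the sum of norms on the right-hand side of (2.6). Proposition 5.2 and Corollary 5.6 give
$$\mathsf M(t)\le C\mathsf d^2+C\int_0^t\mathsf M(s)\,ds.$$
Hence $\mathsf M(T)\le C\mathsf d^2$, and (2.6) follows from (5.5) and (5.13). At this point $C$ depends on the norms of the two solutions.

For equal data, the velocities, stresses and damage profiles coincide. The initial conditions and (C1) then determine $u$ and $\pi$, which proves uniqueness. Every strong solution is therefore the one constructed above and obeys the bounds of Step 1. This makes the constant in (2.6) uniform on bounded sets of data, and completes the proof. ∎
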